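\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of the Optimal Convergence Rates for the Orthogonal Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Siegel and Xu that the orthogonal greedy algorithm converges at the rate $O(n^{-\frac12-\delta})$ whenever the metric entropy of the convex hull of the dictionary decays at this rate. The proof covers the full statement, including noise in the target. From the increments of the algorithm we build one triangular map, which does not decrease volume and sends a ball into the convex hull. The theorem follows on comparing this ball with the balls of a covering. The argument needs no estimates of Gram--Schmidt lengths, no formulas for the volume of a ball or a cross-polytope, no inequality between means and no asymptotics, and its constants are explicit.
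\end{abstract}

\section{Introduction}
Consider a real Hilbert space $H$ and a bounded set $\mathbb{D}\subset H$, called a dictionary. Many tasks in signal processing, regression and the training of shallow neural networks amount to approximating a target $f\in H$ by a linear combination of a few elements of $\mathbb{D}$. A standard way of choosing these elements is the orthogonal greedy algorithm \cite{pati},
\begin{equation}\label{oga}
 f_0=0,\qquad g_k\in\arg\max_{g\in\mathbb{D}}|\langle r_{k-1},g\rangle|,\qquad f_k=P_kf.
\end{equation}
Here $r_k=f-f_k$, and $P_k$ projects orthogonally onto $V_k=\operatorname{span}(g_1,\dots,g_k)$, with $V_0=\{0\}$. Ties may be broken in any way.

The error is measured against the closed symmetric convex hull of the dictionary and the associated variation norm,
\begin{equation}
 B_1(\mathbb{D})=\overline{\operatorname{conv}}\,(\mathbb{D}\cup-\mathbb{D}),\qquad
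 \|h\|_{\mathcal{K}_1(\mathbb{D})}=\inf\{c>0:~h\in cB_1(\mathbb{D})\}.
\end{equation}
We write $\mathcal{K}_1(\mathbb{D})$ for the space on which this norm is finite. DeVore and Temlyakov \cite{devore-temlyakov} proved that \eqref{oga} converges at the rate $O(n^{-\frac12})$ on $\mathcal{K}_1(\mathbb{D})$. Barron, Cohen, Dahmen and DeVore \cite{bcdd} extended this to noisy targets: if $\mathbb{D}$ lies in the unit ball, then for all $f\in H$ and $h\in\mathcal{K}_1(\mathbb{D})$,
\begin{equation}\label{classical}
 \|f-f_n\|^2\leq\|f-h\|^2+4\|h\|_{\mathcal{K}_1(\mathbb{D})}^2\,n^{-1}.
\end{equation}

Siegel and Xu \cite{siegel-xu} found that faster rates follow from the decay of the entropy numbers
\begin{equation}
 \epsilon_n:=\epsilon_n(B_1(\mathbb{D}))=\inf\{\epsilon>0:~\text{some $2^n$ balls of radius $\epsilon$ in $H$ cover $B_1(\mathbb{D})$}\}.
\end{equation}
Their main theorem states that if $\epsilon_n\leq Cn^{-\frac12-\delta}$ for some $\delta>0$, then
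\begin{equation}\label{siegel-xu-bound}
 \|f-f_n\|^2\leq\|f-h\|^2+K\|h\|_{\mathcal{K}_1(\mathbb{D})}^2\,n^{-1-2\delta},
\end{equation}
with $K=K(C,\delta)$. They also showed that the exponent is sharp. The hypothesis holds with $\delta=\frac{2k+1}{2d}$ for shallow ReLU$^k$ networks in dimension $d$ \cite{siegel-xu-sharp}.

The proof in \cite{siegel-xu} is built around the Gram--Schmidt lengths $d_k=\|g_k-P_{k-1}g_k\|$. A normalized squared error $a_k$ is shown to satisfy
\begin{equation}\label{recursion}
 a_k\leq a_{k-1}(1-d_k^{-2}a_{k-1}).
\end{equation}
The sum of the $d_k^{-2}$ is bounded below by passing to a subsequence and computing the volume of a skewed cross-polytope, and \eqref{recursion} is then solved by a dyadic induction.

The simplest proof known to us is due to Li and Siegel \cite[Lemma 2.1 and Section 4]{li-siegel}. It solves \eqref{recursion} in the form $a_n\leq(\sum_k d_k^{-2})^{-1}$ and turns the sum into a product by the inequality of arithmetic and geometric means. It then computes the volume of the cross-polytope with vertices $\pm g_k$ to obtain
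\begin{equation}\label{product-bound}
 \Big(\prod_{k=1}^n d_k\Big)^{1/n}\leq(n!\,\omega_n)^{1/n}\epsilon_n,\qquad \omega_n=\frac{\pi^{n/2}}{\Gamma(\frac n2+1)},
\end{equation}
where $\omega_n$ is the volume of the unit ball in $\mathbb{R}^n$. The outcome is the direct comparison
\begin{equation}\label{li-siegel-bound}
 \|f-f_n\|\leq\frac{(n!\,\omega_n)^{1/n}}{\sqrt n}\,\|f\|_{\mathcal{K}_1(\mathbb{D})}\,\epsilon_n,
\end{equation}
and Stirling's formula shows that the first factor stays bounded. Versions of \eqref{product-bound} also underlie later work on the Chebyshev greedy algorithm \cite{li} and on kernel interpolation \cite{hsww}.

In this work we bypass the lengths $d_k$. We use instead the linear map
\begin{equation}\label{intro-map}
 Tx=\sum_{k=1}^n\langle x,u_k\rangle g_k,\qquad x\in V_n,
\end{equation}
where $u_k$ is a suitable multiple of the increment $f_k-f_{k-1}$. The projection step of the algorithm makes $T$ triangular, and the greedy step makes its diagonal entries at least $1$ in absolute value. Since the increments are orthogonal, $T$ sends a ball of controlled radius into $B_1(\mathbb{D})$. We therefore compare the image of a ball with other balls, and the volume of the unit ball cancels. The factors $n!$, $\omega_n$ and $\sqrt n$, which have to be balanced in \eqref{li-siegel-bound}, never arise, and all that remains of \eqref{recursion} is one telescoping sum. We obtain \eqref{siegel-xu-bound} with $K=16C^2$. We also obtain \eqref{li-siegel-bound} with the constant $2$ in place of its first factor, which equals $2$ for $n=1$ and tends to the somewhat smaller value $\sqrt{2\pi/e}\approx1.52$.

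Several ingredients are borrowed. The idea of comparing volumes in $V_n$ is from \cite{siegel-xu}, and the direct comparison of the error with $\epsilon_n$ is from \cite{li-siegel}. The inequality \eqref{greedy-step} which handles the noise is from \cite{bcdd}, and telescoping reciprocals is a standard way of treating recursions such as the one in \cite{devore-temlyakov}. Bounding a determinant by covering the image of a ball is the device behind the eigenvalue inequality of Carl and Triebel \cite{carl-triebel}, and triangular matrices were used to study reduced basis algorithms in \cite{binev,dpw}. Our contribution is the map \eqref{intro-map} and the resulting shorter argument. No result from these papers is assumed in the proofs.

Section \ref{analysis-section} contains the complete proof. Section \ref{weak-section} treats inexact selection of the $g_k$, and we close with a brief conclusion.

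\section{Analysis of the Orthogonal Greedy Algorithm}\label{analysis-section}
The entropy enters only through the following lemma.

\begin{lemma}\label{ellipsoid-lemma}
 Let $g_1,\dots,g_n\in\mathbb{D}$ and $V_k=\operatorname{span}(g_1,\dots,g_k)$. Suppose that the vectors $u_1,\dots,u_n$ satisfy
 \begin{equation}\label{lemma-assumption}
  u_k\in V_k\cap V_{k-1}^\perp\qquad\text{and}\qquad|\langle g_k,u_k\rangle|\geq1.
 \end{equation}
 Then
 \begin{equation}\label{lemma-conclusion}
  4\epsilon_n^2\sum_{k=1}^n\|u_k\|^2\geq1.
 \end{equation}
\end{lemma}
Geometrically, if the $u_k$ are short, then $B_1(\mathbb{D})$ contains an ellipsoid which is too large to be covered by $2^n$ small balls.

\begin{proof}
 By \eqref{lemma-assumption} we have $g_k\notin V_{k-1}$, so $g_1,\dots,g_n$ is a basis of $V_n$. In this basis the map $Tx=\sum_k\langle x,u_k\rangle g_k$ on $V_n$ has the entries $\langle g_j,u_k\rangle$, which vanish for $j<k$. Hence $|\det T|=\prod_k|\langle g_k,u_k\rangle|\geq1$.

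 Let $B$ be the unit ball of $V_n$ and $R=(\sum_k\|u_k\|^2)^{1/2}$. The $u_k$ are pairwise orthogonal, so for $x\in B$ and suitable signs,
 \begin{equation}
  \sum_{k=1}^n|\langle x,u_k\rangle|=\Big\langle x,\sum_{k=1}^n\pm u_k\Big\rangle\leq R.
 \end{equation}
 Thus $T(B)\subset R\,B_1(\mathbb{D})$. For any $\epsilon>\epsilon_n$, the set $T(B)$ is therefore covered by $2^n$ balls of radius $R\epsilon$, and it remains covered when their centers are projected onto $V_n$. Taking volumes in $V_n$ gives
 \begin{equation}
  \operatorname{vol}(B)\leq\operatorname{vol}(T(B))\leq2^n(R\epsilon)^n\operatorname{vol}(B).
 \end{equation}
 So $2R\epsilon\geq1$ for every $\epsilon>\epsilon_n$, which proves \eqref{lemma-conclusion}.
\end{proof}

We can now state the main result. It requires no normalization of the dictionary.

\begin{theorem}\label{main-theorem}
 Let $f\in H$ and let $f_n$ be generated by \eqref{oga}. For every $h\in\mathcal{K}_1(\mathbb{D})$ and $n\geq1$,
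 \begin{equation}\label{main-bound}
  \|f-f_n\|^2\leq\|f-h\|^2+16\|h\|_{\mathcal{K}_1(\mathbb{D})}^2\,\epsilon_n^2.
 \end{equation}
 In particular, if $\epsilon_n\leq Cn^{-\frac12-\delta}$ with $C,\delta>0$, then
 \begin{equation}\label{rate-bound}
  \|f-f_n\|^2\leq\|f-h\|^2+16C^2\|h\|_{\mathcal{K}_1(\mathbb{D})}^2\,n^{-1-2\delta},
 \end{equation}
 and for $f\in\mathcal{K}_1(\mathbb{D})$ the choice $h=f$ gives
 \begin{equation}\label{noiseless-rate}
  \|f-f_n\|\leq4C\|f\|_{\mathcal{K}_1(\mathbb{D})}\,n^{-\frac12-\delta}.
 \end{equation}
\end{theorem}

The bounds \eqref{rate-bound} and \eqref{noiseless-rate} are Theorem 1 of \cite{siegel-xu}. As in \cite{bcdd,siegel-xu}, the freedom to choose $h$ yields rates on the interpolation spaces $X_\theta=[H,\mathcal{K}_1(\mathbb{D})]_{\theta,\infty}$, $0<\theta<1$, whose norm is
\begin{equation}\label{interpolation-norm}
 \|f\|_{X_\theta}=\sup_{t>0}\,t^{-\theta}\inf_{h\in\mathcal{K}_1(\mathbb{D})}\big(\|f-h\|+t\|h\|_{\mathcal{K}_1(\mathbb{D})}\big).
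\end{equation}

\begin{corollary}
 If $\epsilon_n\leq Cn^{-\frac12-\delta}$ with $C,\delta>0$, then every $f\in X_\theta$ satisfies
 \begin{equation}
  \|f-f_n\|\leq(4C)^\theta\|f\|_{X_\theta}\,n^{-(\frac12+\delta)\theta}.
 \end{equation}
\end{corollary}
\begin{proof}
 Put $t=4Cn^{-\frac12-\delta}$. By \eqref{rate-bound}, $\|f-f_n\|\leq\|f-h\|+t\|h\|_{\mathcal{K}_1(\mathbb{D})}$ for every $h\in\mathcal{K}_1(\mathbb{D})$. By \eqref{interpolation-norm}, the infimum of the right side is at most $t^\theta\|f\|_{X_\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
 Put $M=\|h\|_{\mathcal{K}_1(\mathbb{D})}$ and $b_k=\|r_k\|^2-\|f-h\|^2$. We must show that $b_n\leq16M^2\epsilon_n^2$, so we may assume that $b_n>0$. Since $r_k\perp V_k$ for every $k$, the increment $f_k-f_{k-1}=r_{k-1}-r_k$ lies in $V_k\cap V_{k-1}^\perp$ and has squared norm $b_{k-1}-b_k$. In particular, $b_0\geq\dots\geq b_n>0$.

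 Expanding $\|f-h\|^2=\|r_{k-1}+(f_{k-1}-h)\|^2$ and using $r_{k-1}\perp f_{k-1}$, we get
 \begin{equation}\label{greedy-step}
  b_{k-1}=2\langle r_{k-1},h\rangle-\|f_{k-1}-h\|^2\leq2M|\langle r_{k-1},g_k\rangle|.
 \end{equation}
 The inequality holds because $g_k$ maximizes $|\langle r_{k-1},\cdot\rangle|$ over $\mathbb{D}$, and hence over $B_1(\mathbb{D})$. As $r_k\perp g_k$, it follows that the vectors
 \begin{equation}\label{increments}
  u_k=\frac{2M}{b_{k-1}}(r_{k-1}-r_k),\qquad k=1,\dots,n,
 \end{equation}
 satisfy \eqref{lemma-assumption}. Moreover,
 \begin{equation}\label{telescope}
  \sum_{k=1}^n\|u_k\|^2=4M^2\sum_{k=1}^n\frac{b_{k-1}-b_k}{b_{k-1}^2}
  \leq4M^2\sum_{k=1}^n\Big(\frac1{b_k}-\frac1{b_{k-1}}\Big)\leq\frac{4M^2}{b_n}.
 \end{equation}
 Lemma \ref{ellipsoid-lemma} now gives $16M^2\epsilon_n^2/b_n\geq1$, as required.
\end{proof}

When $h=f$ we have $b_{k-1}=\langle r_{k-1},f\rangle$, so $2M$ can be replaced by $M$ in \eqref{greedy-step} and \eqref{increments}. This gives the bound announced in the introduction,
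\begin{equation}
 \|f-f_n\|\leq2\|f\|_{\mathcal{K}_1(\mathbb{D})}\,\epsilon_n.
\end{equation}
The proof also shows where the gain over the classical rate comes from. If $\mathbb{D}$ lies in the unit ball, then \eqref{lemma-assumption} forces $\|u_k\|\geq1$, and inserting $\sum_k\|u_k\|^2\geq n$ into \eqref{telescope} gives exactly \eqref{classical}. Lemma \ref{ellipsoid-lemma} replaces this lower bound $n$ by $(2\epsilon_n)^{-2}$.

\section{Inexact Selection}\label{weak-section}
The maximum in \eqref{oga} may be expensive to find, or may not be attained. The weak orthogonal greedy algorithm \cite{temlyakov} fixes $0<\gamma\leq1$ and accepts any $g_k\in\mathbb{D}$ with
\begin{equation}\label{weak-selection}
 |\langle r_{k-1},g_k\rangle|\geq\gamma\sup_{g\in\mathbb{D}}|\langle r_{k-1},g\rangle|.
\end{equation}
Entropy bounds are known in this setting as well (see \cite{li}), and the argument above gives them with no further work.

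\begin{proposition}
 Let $f\in H$, let the $g_k$ satisfy \eqref{weak-selection}, and let $f_k=P_kf$. For every $h\in\mathcal{K}_1(\mathbb{D})$ and $n\geq1$,
 \begin{equation}
  \|f-f_n\|^2\leq\|f-h\|^2+16\gamma^{-2}\|h\|_{\mathcal{K}_1(\mathbb{D})}^2\,\epsilon_n^2.
 \end{equation}
\end{proposition}
\begin{proof}
 The proof of Theorem \ref{main-theorem} uses the selection rule only in \eqref{greedy-step}. Under \eqref{weak-selection} this inequality holds with $M=\gamma^{-1}\|h\|_{\mathcal{K}_1(\mathbb{D})}$, and the remaining steps apply with this value of $M$.
\end{proof}

\section{Conclusion}
The entropy bound for the orthogonal greedy algorithm comes down to one geometric fact. If a target in $B_1(\mathbb{D})$ still has error $\rho>0$ after $n$ steps, then $B_1(\mathbb{D})$ contains an $n$-dimensional ellipsoid whose volume is at least that of a ball of radius $\rho$. Comparing a ball with its linear image makes sense in any norm. It would be interesting to know whether this can reduce the Banach--Mazur factor in the bounds of \cite{li} for the Chebyshev greedy algorithm, where a substitute for the orthogonality of the increments would be needed.

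\begin{thebibliography}{99}

\bibitem{bcdd}
Barron, A.R., Cohen, A., Dahmen, W., DeVore, R.A.: Approximation and learning by greedy algorithms. Ann. Statist. \textbf{36}(1), 64--94 (2008)

\bibitem{binev}
Binev, P., Cohen, A., Dahmen, W., DeVore, R., Petrova, G., Wojtaszczyk, P.: Convergence rates for greedy algorithms in reduced basis methods. SIAM J. Math. Anal. \textbf{43}(3), 1457--1472 (2011)

\bibitem{carl-triebel}
Carl, B., Triebel, H.: Inequalities between eigenvalues, entropy numbers, and related quantities of compact operators in Banach spaces. Math. Ann. \textbf{251}, 129--133 (1980)

\bibitem{dpw}
DeVore, R., Petrova, G., Wojtaszczyk, P.: Greedy algorithms for reduced bases in Banach spaces. Constr. Approx. \textbf{37}(3), 455--466 (2013)

\bibitem{devore-temlyakov}
DeVore, R.A., Temlyakov, V.N.: Some remarks on greedy algorithms. Adv. Comput. Math. \textbf{5}, 173--187 (1996)

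\bibitem{hsww}
Haasdonk, B., Santin, G., Wenzel, T., Winkle, D.: Refined rates of convergence for target-data dependent greedy generalized interpolation with Sobolev kernels. arXiv:2601.20407 (2026)

\bibitem{li}
Li, Y.: A new analysis of empirical interpolation methods and Chebyshev greedy algorithms. arXiv:2401.13985 (2024)

\bibitem{li-siegel}
Li, Y., Siegel, J.W.: Entropy-based convergence rates of greedy algorithms. Math. Models Methods Appl. Sci. \textbf{34} (2024). arXiv:2304.13332

\bibitem{pati}
Pati, Y.C., Rezaiifar, R., Krishnaprasad, P.S.: Orthogonal matching pursuit: recursive function approximation with applications to wavelet decomposition. In: Proc. 27th Asilomar Conference on Signals, Systems and Computers, pp. 40--44 (1993)

\bibitem{siegel-xu}
Siegel, J.W., Xu, J.: Optimal convergence rates for the orthogonal greedy algorithm. IEEE Trans. Inform. Theory \textbf{68}(5), 3354--3361 (2022). arXiv:2106.15000

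\bibitem{siegel-xu-sharp}
Siegel, J.W., Xu, J.: Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks. Found. Comput. Math. \textbf{24}, 481--537 (2024)

\bibitem{temlyakov}
Temlyakov, V.N.: Weak greedy algorithms. Adv. Comput. Math. \textbf{12}, 213--227 (2000)

\end{thebibliography}

\end{document}
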